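\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}^{n+1}}
\newcommand{\W}{\mathcal{W}^\phi}
\newcommand{\HH}{\bm{H}}
\newcommand{\nn}{\bm{n}^\phi}
\newcommand{\dist}{\bm{\delta}^\phi}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\tr}{tr}

\title{Soap bubbles of positive reach without mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subseteq\R^{n+1}$ be a connected compact set of positive reach with interior points, whose anisotropic support measure of order $n-k$ is a positive multiple of the one of order $n$. Hug and Santilli proved that $C$ is a Wulff ball if the $k-1$ intermediate support measures are non-negative. We show that the first of these conditions, mean convexity, is superfluous for every $k$. In particular, constant scalar curvature ($k=2$) characterizes Wulff balls with no sign condition at all. For every $k\geq 3$ other than $k=4$, we show that the corresponding unconditional statement is false.
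\end{abstract}

\section{Introduction}

\paragraph{} By the theorems of Alexandrov \cite{Ale62}, Ros and Korevaar \cite{Ros87,Ros88}, spheres are the only closed embedded smooth hypersurfaces of $\R^{n+1}$ with constant $k$-th mean curvature. No assumption on the other mean curvatures is needed. Indeed, such a hypersurface has a strictly convex point, and the continuity of the principal curvatures then forces the mean curvatures of order less than $k$ to be positive everywhere.

\paragraph{} For singular sets the curvature functions are replaced by measures. Let $\phi$ be a uniformly convex $\mathcal C^2$-norm, with dual norm $\phi^\ast$. A \emph{Wulff ball} is a translated and rescaled copy of $B^\phi=\{\phi^\ast\le 1\}$. A compact set $C$ of positive reach carries signed \emph{support measures} $\Theta^\phi_0(C,\cdot),\dots,\Theta^\phi_n(C,\cdot)$ on its normal bundle; see Section \ref{sec:prelim}. Their projections onto $\partial C$ are the \emph{curvature measures} $\mathcal C^\phi_m(C,\cdot)$, introduced by Federer \cite{Fed59} for the Euclidean norm.

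Santilli \cite[Theorem 5.4]{San21} proved that a convex body with $\mathcal C^\phi_{n-k}(C,\cdot)=\lambda\,\mathcal C^\phi_n(C,\cdot)$ is a Wulff ball. The Euclidean case is due to Schneider \cite{Sch79}. For the anisotropic case see also Hug \cite{Hug99}, and for linear combinations of curvature measures see \cite{Koh98,ALWX21}. On a convex body all support measures are non-negative, and by \cite[Lemma 4.6]{San21} the hypothesis is equivalent to
\begin{equation}\label{eq:main}
\Theta^\phi_{n-k}(C,\cdot)=\lambda\,\Theta^\phi_n(C,\cdot).
\end{equation}
Hug and Santilli later replaced convexity by positive reach together with $k-1$ sign conditions. They treat sets of finite positive volume; we quote the case that we need.

\begin{Theorem}[{cf.\ \cite[Theorem 6.15]{HS22}, \cite[Theorem A.1]{San24}}]\label{thm:HS}
Suppose $1\le k\le n$, $\lambda>0$, and $C\subseteq\R^{n+1}$ is a connected compact set of positive reach with non-empty interior. If \eqref{eq:main} holds and $\Theta^\phi_{n-i}(C,\cdot)\ge0$ for $i=1,\dots,k-1$, then $C$ is a Wulff ball.
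\end{Theorem}

\paragraph{} The principal curvatures of such a set are only measurable, so the continuity argument above is not available. The sphere theorem for $W^{2,n}$-hypersurfaces in \cite{SV24} likewise assumes an ellipticity condition. One would like to know whether, as in the smooth case, \eqref{eq:main} alone characterizes Wulff balls. Our first result says that mean convexity never has to be assumed.

\begin{Theorem}\label{thm:main}
Suppose $2\le k\le n$, $\lambda>0$, and $C\subseteq\R^{n+1}$ is a connected compact set of positive reach with non-empty interior. If \eqref{eq:main} holds and
\begin{equation}\label{eq:signs}
\Theta^\phi_{n-i}(C,\cdot)\ge0\qquad\text{for } 2\le i\le k-1,
\end{equation}
then $C$ is a Wulff ball. In particular, for $k=2$ the equation \eqref{eq:main} alone implies that $C$ is a Wulff ball.
\end{Theorem}

\noindent The hypotheses \eqref{eq:main} and \eqref{eq:signs} are local. For a disconnected compact set the theorem therefore applies to each component with interior points. As a special case, a closed connected embedded $\mathcal C^{1,1}$-hypersurface whose scalar curvature is almost everywhere equal to a positive constant is a round sphere. For $n\ge3$ we know of no earlier proof even of this case.

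Our second result shows that the unconditional statement fails for larger $k$, already for the Euclidean norm.

\begin{Theorem}\label{thm:counter}
Suppose $\phi$ is the Euclidean norm and one of the following holds:
\begin{enumerate}[(a)]
\item $k$ is odd and $3\le k<n\le 2k-2$;
\item $k$ is even, $k\ge6$ and $n=k+1$.
\end{enumerate}
Then there is a compact set $C\subseteq\R^{n+1}$ of positive reach, with boundary of class $\mathcal C^{1,1/k}$, which satisfies \eqref{eq:main} for some $\lambda>0$ and is not a ball. It is homeomorphic to $\Sph^{n-1}\times\mathbf B^2$ in case (a), and to $\Sph^{n-2}\times\mathbf B^3$ in case (b).
\end{Theorem}

\noindent Thus, for $k\neq4$, \emph{the equation \eqref{eq:main} characterizes Wulff balls in all dimensions and for all norms if and only if $k\le2$}. For $k=3$ Theorem \ref{thm:main} has a single sign condition, and it cannot be removed. Moreover, support measures cannot be replaced by curvature measures in Theorem \ref{thm:main}; see Remark \ref{rem:crescent}. We do not decide the unconditional statement for $k=4$, nor for $k\geq3$ in the dimensions not listed in Theorem \ref{thm:counter}. We also do not treat unbounded sets.

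\paragraph{} The paper is organized as follows. Section \ref{sec:prelim} collects known facts on sets of positive reach. In Section \ref{sec:hessian} we prove the analytic statement that replaces continuity: if $v$ is of class $\mathcal C^{1,1}$ and $\sigma_2(\Der^2v)\ge\delta>0$ almost everywhere, then $\Delta v$ does not change sign. In the plane this is a theorem of \v Sver\'ak \cite{Sve91}. Guerra and Tione \cite{GuT25} extended that theorem, by topological methods, to the determinant in all dimensions. For related quasiconvexity properties of $\sigma_k$ see Faraco and Zhong \cite{FZ03}. Our proof uses instead the $L^2$-estimate of Cordes \cite{Cor61}.

In Section \ref{sec:mean} we apply this result to a parallel hypersurface of $C$, after a small shift of its curvatures. In Section \ref{sec:unique} we exclude cavities and deduce Theorem \ref{thm:main} from Theorem \ref{thm:HS}.

Section \ref{sec:examples} contains the examples. The first integral used for odd $k$ is classical; see \cite{Pal99}. Nelli, Pipoli and Russo \cite{NPR23} studied the analogous singular profile curves in $\mathbf H^n\times\R$. To our knowledge, the possibility that such a curve closes up for odd $k$ was first considered there.

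\section{Preliminaries}\label{sec:prelim}

We mostly use the notation of \cite{San21}, and we assume $n\ge2$. The scalar product is denoted by $\bullet$. We write $\sigma_j$ for the $j$-th elementary symmetric function, with $\sigma_0=1$ and $\sigma_j=0$ for $j<0$. For symmetric matrices we put $A:B=\tr(AB)$ and $|A|^2=A:A$, and we evaluate $\sigma_j$ on the eigenvalues. Thus $2\sigma_2=\sigma_1^2-|\cdot|^2$, both for vectors and for matrices.

\subsection{Wulff shapes and hypersurfaces}

The Wulff shape is $\W=\partial B^\phi$. Its exterior unit normal $\nn:\W\to\Sph^n$ is the inverse of $\nabla\phi|\Sph^n$, and $u\bullet\nn(u)=\phi(\nn(u))$ for $u\in\W$. Let $\Sigma$ be a $\mathcal C^{1,1}$-hypersurface with unit normal $\eta$. Its \emph{$\phi$-principal curvatures} are the eigenvalues of $\Der(\nabla\phi\circ\eta)$. They exist $\Hs^n$ a.e., they are real, and they change sign with $\eta$. If $\Sigma$ is compact and connected, its \emph{exterior normal} is the one pointing into the unbounded component of $\R^{n+1}\setminus\Sigma$.

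\begin{Lemma}\label{lem:convexpoints}
Suppose $\Sigma$ is a compact connected $\mathcal C^{1,1}$-hypersurface, oriented by its exterior normal. Then all its $\phi$-principal curvatures are positive on a set of positive $\Hs^n$-measure.
\end{Lemma}

\begin{proof}
Let $Z$ be the set of points of $\Sigma$ on the boundary of its convex hull. The Lipschitz map $\eta$ maps $Z$ onto $\Sph^n$. By the area formula, $\Der\eta$ is invertible on a subset of $Z$ of positive measure. There it is also positive semidefinite, hence positive definite. Since $\Der^2\phi(\eta)$ is positive definite on $\eta^\perp$, the product $\Der^2\phi(\eta)\circ\Der\eta$ has positive eigenvalues.
\end{proof}

\subsection{Sets of positive reach}

Let $C\subseteq\R^{n+1}$ be compact, and put
\[
\dist_C(x)=\min_{a\in C}\phi^\ast(x-a),\qquad C_t=C+tB^\phi,\qquad F_t(a,u)=a+tu .
\]
The normal bundle $N^\phi(C)$ consists of all $(a,u)\in C\times\W$ such that $\dist_C(a+tu)=t$ for some $t>0$. The set $C$ has \emph{positive reach} if every point close enough to $C$ has a unique nearest point in $C$. This property does not depend on $\phi$. For such a set there is $r_0>0$ with the following properties; see \cite{Fed59}, \cite[Section 5]{DRKS20}, \cite[Section 3]{San21} and \cite{HS22}.

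\begin{enumerate}[(P1)]
\item For $0<t\le r_0$, the set $\partial C_t=\{\dist_C=t\}$ is a compact $\mathcal C^{1,1}$-hypersurface, and $F_t:N^\phi(C)\to\partial C_t$ is a bi-Lipschitz homeomorphism. The unit normal pointing out of $C_t$ at $a+tu$ is $\nn(u)$.
\item At $\Hs^n$ a.e.\ point of $N^\phi(C)$ there is a vector $\kappa\in[-1/r_0,\infty]^n$ of generalized principal curvatures. For $0<t<r_0$, the $\phi$-principal curvatures of $\partial C_t$ at the corresponding point are $f_t(\kappa_1),\dots,f_t(\kappa_n)$, where
\[
f_t(s)=\frac{s}{1+ts},\qquad f_t(\infty)=\frac1t .
\]
\item If exactly $m$ entries of $\kappa$ are infinite and $\kappa'$ lists the others, put $\HH_i(\kappa)=\sigma_{i-m}(\kappa')$. There is a function $J$, positive $\Hs^n$ a.e.\ on $N^\phi(C)$, such that the Jacobian of $F_t$ is $J\sum_{i=0}^nt^i\HH_i$.
\end{enumerate}

\noindent The support measures are defined by
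\[
\Theta^\phi_{n-i}(C,E)=\frac1{i+1}\int_{E\cap N^\phi(C)}\phi(\nn(u))\,J\,\HH_i\,d\Hs^n(a,u).
\]
They are the coefficients of the local Steiner formula: for Borel sets $E\subseteq N^\phi(C)$ and $0<t\le r_0$,
\begin{equation}\label{eq:steiner}
\Leb\big(\{a+su:(a,u)\in E,\ 0<s\le t\}\big)=\sum_{i=0}^n t^{i+1}\,\Theta^\phi_{n-i}(C,E).
\end{equation}
With $\Lambda=(k+1)\lambda$, the conditions \eqref{eq:main} and \eqref{eq:signs} say that, $\Hs^n$ a.e.\ on $N^\phi(C)$,
\begin{equation}\label{eq:pointwise}
\HH_k=\Lambda\HH_0\qquad\text{and}\qquad \HH_i\ge0\quad\text{for }2\le i\le k-1 .
\end{equation}

\section{The sign of the Laplacian when $\sigma_2$ is positive}\label{sec:hessian}

In this section $B_s$ is the open ball of radius $s$ about $0$ in $\R^n$. Part (a) of the following lemma is a local form of the estimate of Cordes. We include the short proof.

\begin{Lemma}\label{lem:cordes}
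Suppose $E$ is a measurable field of symmetric matrices on $B_3$ with $|E|\le\gamma<1$, and put $Lh=\Delta h-E:\Der^2h$.
\begin{enumerate}[(a)]
\item If $h\in W^{2,2}_{\rm loc}(B_3)$, $|h|\le1$ and $0<s<t<3$, then
\[
\|\Der^2h\|_{L^2(B_s)}\le c\,\big(1+\|Lh\|_{L^2(B_t)}\big),\qquad c=c(n,\gamma,s,t).
\]
\item For every $\tau>0$ and every measurable $f:B_3\to[0,1]$, there is $h\in W^{2,2}_{\rm loc}(B_3)$ with $0\le h\le1$ and $h-\tau Lh=f$ a.e.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $w\in W^{2,2}$ has compact support, then $\|\Der^2w\|_2=\|\Delta w\|_2$. Hence
\begin{equation}\label{eq:cordes}
(1-\gamma)\|\Der^2w\|_2\le\|Lw\|_2 .
\end{equation}
Choose $\zeta\in \mathcal C_c^\infty(B_t)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_s$, and put $M=\|\zeta^2\Der^2h\|_2$. An integration by parts gives $\|\zeta\nabla h\|_2^2\le cM+c\|\zeta\nabla h\|_2$. Therefore
\[
\|\Der^2(\zeta^2h)-\zeta^2\Der^2h\|_2\le c\,(1+\|\zeta\nabla h\|_2)\le c\,(1+M^{1/2}).
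\]
Now \eqref{eq:cordes} with $w=\zeta^2h$ yields $M\le c\,(\|\zeta^2Lh\|_2+1+M^{1/2})$, and (a) follows.

(b) Extend $E$ and $f$ by zero and mollify them. We obtain smooth $E_j$ and $f_j$, converging a.e., with $|E_j|\le\gamma$ and $0\le f_j\le1$. The corresponding operators $L_j$ are uniformly elliptic. So the problem $h_j-\tau L_jh_j=f_j$ in $B_3$, $h_j=0$ on $\partial B_3$, has a classical solution \cite[Theorem 6.14]{GT01}. The maximum principle gives $0\le h_j\le1$, whence $|L_jh_j|\le1/\tau$. By (a), a subsequence converges weakly in $W^{2,2}_{\rm loc}(B_3)$ to some $h$. Since $E_j\to E$ boundedly a.e., we can pass to the limit in the equation.
\end{proof}

\begin{Theorem}\label{thm:sign}
Suppose $U\subseteq\R^n$ is open and connected, $v\in W^{2,\infty}_{\rm loc}(U)$, $\delta>0$, and $\sigma_2(\Der^2v)\ge\delta$ a.e.\ in $U$. Then either $\Delta v>0$ a.e.\ in $U$, or $\Delta v<0$ a.e.\ in $U$.
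\end{Theorem}

\begin{proof}
Put $m=\Delta v$. Then $m^2\ge|\Der^2v|^2+2\delta$, so $|m|\ge\sqrt{2\delta}$. Let $\chi$ be the characteristic function of $\{m>0\}$. After translating and rescaling, it suffices to assume $v\in W^{2,\infty}(B_3)$ and to prove that $\chi$ is a.e.\ constant on $B_{1/2}$. Below, $c$ denotes constants that depend only on $n$, $\delta$ and $\|m\|_\infty$.

The field $E=\Der^2v/m$ satisfies $|E|^2\le1-2\delta/\|m\|^2_\infty<1$. Let $L$ be the operator of Lemma \ref{lem:cordes}. Then $mLh=T:\Der^2h$, where $T=(\Delta v)I-\Der^2v$ is bounded, symmetric and divergence free. Integrating by parts twice, we get
\begin{equation}\label{eq:selfadjoint}
\int\zeta\,mLh=\int h\,T:\Der^2\zeta\qquad\text{for }\zeta\in\mathcal C^\infty_c(B_3),\ h\in W^{2,2}_{\rm loc}(B_3).
\end{equation}

For $0<\tau\le1$, Lemma \ref{lem:cordes}(b) provides $h$ with $0\le h\le1$ and $\chi-h=-\tau Lh$. Where $m>0$ we have $\chi-h\ge0$, and where $m<0$ we have $\chi-h\le0$. Hence
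\[
|m|\,|\chi-h|=m(\chi-h)=-\tau\,mLh .
\]
We apply \eqref{eq:selfadjoint} with a fixed $\zeta\ge0$ that equals $1$ on $B_2$. Since $|\chi-h|\le 1$, we obtain
\[
\int_{B_2}|\chi-h|^2\le\int_{B_2}|\chi-h|\le c\,\tau .
\]
Consequently $\|Lh\|_{L^2(B_2)}\le c\,\tau^{-1/2}$. By Lemma \ref{lem:cordes}(a), $\|\Der^2h\|_{L^2(B_1)}\le c\,\tau^{-1/2}$.

Now let $0<|z|<1/2$ and take $\tau=|z|^2$. Then
\[
\|\chi(\cdot+z)-2\chi+\chi(\cdot-z)\|_{L^2(B_{1/2})}\le4\|\chi-h\|_{L^2(B_1)}+|z|^2\|\Der^2h\|_{L^2(B_1)}\le c\,|z| .
\]
Since $\chi$ takes only the values $0$ and $1$, we have
\[
|\chi(x+z)-\chi(x)|\le|\chi(x+z)-2\chi(x)+\chi(x-z)|^2 .
\]
It follows that $\int_{B_{1/2}}|\chi(x+z)-\chi(x)|\,dx\le c|z|^2$. Dividing by $|z|$ and letting $z\to0$, we see that the distributional gradient of $\chi$ vanishes on $B_{1/2}$.
\end{proof}

\section{Mean convexity of sets of positive reach}\label{sec:mean}

We want to apply Theorem \ref{thm:sign} to the hypersurface $\partial C_r$. The difficulty is that $\sigma_2(f_r(\kappa))$ need not be positive, even for $k=2$. Here and below, $f_r$ acts on each entry. We show that a small shift of the curvatures restores positivity.

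For $x\in\R^n$ put
\[
g(x)=\sigma_1(x)-|x| .
\]
This function is Lipschitz, positively homogeneous, and non-decreasing in each variable. We have $2\sigma_2=g\cdot(\sigma_1+|\cdot|)$. Hence $g(x)\ge0$ if $\sigma_1(x),\sigma_2(x)\ge0$. Conversely, $g(x)\ge\delta>0$ implies $\sigma_1(x)>0$ and $2\sigma_2(x)\ge\delta^2$. Finally, with $\bm 1=(1,\dots,1)$ and $\epsilon>0$,
\begin{equation}\label{eq:shift}
g(x+\epsilon\bm1)\ge g(x)+\epsilon/2,\qquad g(x-\epsilon\bm1)\ge g(x)-2n\epsilon .
\end{equation}

\begin{Lemma}\label{lem:algebra}
Suppose $2\le k\le n$ and $b,\Lambda>0$. There are $0<r<1/(2b)$ and $\epsilon,\delta>0$ with the following property. If $\kappa\in[-b,\infty]^n$ satisfies \eqref{eq:pointwise} and $\beta=f_r(\kappa)+\epsilon\bm1$, then
\[
g(\beta)\ge\delta\quad\text{if }\HH_1(\kappa)\ge0,\qquad\qquad g(-\beta)\ge\delta\quad\text{if }\HH_1(\kappa)<0 .
\]
\end{Lemma}

\begin{proof}
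Let $K_+$ and $K_-$ be the sets of admissible $\kappa$ with $\HH_1\ge0$ and with $\HH_1<0$. By \eqref{eq:shift}, it suffices to find $r$ and $\epsilon$ such that
\begin{equation}\label{eq:goal}
g(-f_r(\kappa))\ge3n\epsilon\ \text{ on }K_-,\qquad g(f_r(\kappa))\ge-\epsilon/4\ \text{ on }K_+ .
\end{equation}
For $r<1/(2b)$, the function $f_r$ is increasing on $[-b,\infty]$. Moreover $s-2rs^2\le f_r(s)\le s$ for finite $s\geq -b$.

\emph{Step 1: the set $K_-$.} If $\kappa\in K_-$, then all entries are finite and $\sigma_1(\kappa)<0$, so $|\kappa_i|\le nb$. On the compact closure of $K_-$ we have $\sigma_1\le0$, $\sigma_2\ge0$ and $\sigma_k=\Lambda$. Thus $g(-\kappa)\ge0$ there, and $\kappa$ has at least two non-zero entries. Therefore
\[
\frac{d}{dr}\Big|_{r=0}g(-f_r(\kappa))=\sum_{i=1}^n\Big(1+\frac{\kappa_i}{|\kappa|}\Big)\kappa_i^2>0 .
\]
By compactness there is $c_1>0$ such that $g(-f_r(\kappa))\ge c_1r$ on $K_-$ for all small $r$. If $k=2$ we can say more. In that case $2\Lambda=g(-\kappa)(|\sigma_1(\kappa)|+|\kappa|)$, so
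\[
g(-f_r(\kappa))\ge g(-\kappa)\ge c_2>0\qquad\text{on }K_-,
\]
with $c_2$ independent of $r$.

\emph{Step 2: truncation.} Let $\kappa\wedge M$ have entries $\min\{\kappa_i,M\}$. The function $g(\kappa\wedge M)$ is continuous in $\kappa\in(-\infty,\infty]^n$. As $M\to\infty$ it increases to a limit $G(\kappa)$. This limit equals $g(\kappa)$, $\sigma_1(\kappa')$ or $+\infty$, according as $\kappa$ has no, one, or at least two infinite entries. By monotonicity, if $G>s$ on a compact set, then $g(\cdot\wedge M)>s$ on that set for all large $M$.

For $j=2,3$, let $Z_j$ be the set of $\kappa\in(-\infty,\infty]^n$ that either have at least two infinite entries, or satisfy $\HH_1,\dots,\HH_j\ge0$. This set is invariant under positive dilations. It is closed in $(-\infty,\infty]^n$, because $\sigma_i(x,t)/t\to\sigma_{i-1}(\kappa')$ as $x\to\kappa'$ and $t\to\infty$. Clearly $G\ge0$ on $Z_2$.

We claim that $G>0$ on the compact set
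\[
Z=Z_3\cap\{\min\nolimits_i\kappa_i=-1\}.
\]
If exactly one entry of $\kappa\in Z$ is infinite, then $\sigma_1(\kappa'),\sigma_2(\kappa')\ge0$, so $G(\kappa)\ge|\kappa'|\ge1$. If all entries are finite and $G(\kappa)=0$, then $\sigma_1=|\kappa|$ and $\sigma_2=0$. Newton's identity then gives $3\sigma_3=\sum_i\kappa_i^3-|\kappa|^3<0$, a contradiction. This proves the claim.

\emph{Step 3: the case $k=2$.} Put $\epsilon=c_2/(3n)$. Since $K_+\subseteq Z_2\cap[-b,\infty]^n$, there is $M\ge b$ such that $g(\kappa\wedge M)>-\epsilon/8$ on $K_+$. For small $r$ it follows that, on $K_+$,
\[
g(f_r(\kappa))\ge g(f_r(\kappa\wedge M))\ge-\epsilon/8-c(n)\,rM^2\ge-\epsilon/4 .
\]
This proves \eqref{eq:goal}.

\emph{Step 4: the case $k\ge3$.} Now $K_+\subseteq Z_3$. By Step 2 there are $M\ge1$ and $s>0$, depending only on $n$, such that $g(\cdot\wedge M)\ge s$ on $Z$. Let $\kappa\in K_+$. If $\kappa$ has no negative entry, then $g(f_r(\kappa))\ge0$. Otherwise $\mu=-\min_i\kappa_i$ lies in $(0,b]$, and $\kappa/\mu\in Z$. Hence
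\[
g(f_r(\kappa))\ge g(f_r(\kappa\wedge M\mu))\ge s\mu-c(n)\,rM^2\mu^2\ge0,
\]
provided $c(n)rM^2b\le s$. So \eqref{eq:goal} holds for small $r$, with $\epsilon=c_1r/(3n)$.
\end{proof}

\begin{Theorem}\label{thm:dichotomy}
Suppose $2\le k\le n$, $\lambda>0$, and $C\subseteq\R^{n+1}$ is a compact set of positive reach satisfying \eqref{eq:main} and \eqref{eq:signs}. Then, on each connected component of $N^\phi(C)$, either $\HH_1\ge0$ a.e.\ or $\HH_1<0$ a.e.
\end{Theorem}

\begin{proof}
Take $r,\epsilon,\delta$ from Lemma \ref{lem:algebra} with $b=1/r_0$, and identify $N^\phi(C)$ with $\partial C_r$ by means of $F_r$. It suffices to prove the dichotomy in a neighbourhood of each point of $\partial C_r$.

In suitable orthonormal coordinates centred at such a point, $C_r$ is locally the epigraph of a $\mathcal C^{1,1}$-function $v$. Put $\psi(p)=\phi(p,-1)$ and $P(x)=\Der^2\psi(\nabla v(x))$. The matrix $P(x)$ is positive definite and continuous in $x$. The first $n$ components of the anisotropic normal are $\nabla\psi(\nabla v)$. So the $\phi$-principal curvatures are the eigenvalues of $P\Der^2v$. By (P2), the symmetric matrix
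\[
A(x)=P(x)^{1/2}\,\Der^2v(x)\,P(x)^{1/2}+\epsilon I
\]
has the entries of $\beta=f_r(\kappa)+\epsilon\bm1$ as eigenvalues, for a.e.\ $x$.

Define $w(y)=v(P(0)^{1/2}y)+\epsilon|y|^2/2$. Since $\Der^2v$ is bounded and $P$ is continuous, the essential supremum of $|\Der^2w(y)-A(P(0)^{1/2}y)|$ over $B_s$ tends to $0$ with $s$. The function $g(A)=\tr A-|A|$ is Lipschitz on symmetric matrices. For small $s$, Lemma \ref{lem:algebra} therefore gives, a.e.\ in $B_s$,
\[
g(\Der^2w)\ge\delta/2\ \text{ where }\HH_1\ge0,\qquad g(-\Der^2w)\ge\delta/2\ \text{ where }\HH_1<0 .
\]
In both cases $\sigma_2(\Der^2w)\ge\delta^2/8$. In the first case $\Delta w>0$, and in the second $\Delta w<0$. We conclude by Theorem \ref{thm:sign}.
\end{proof}

\section{Uniqueness of Wulff balls}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<r<r_0$.

\emph{Step 1: filling the cavities.} Let $U$ be the unbounded component of $\R^{n+1}\setminus C$, and put $\widehat C=\R^{n+1}\setminus U$. This set is compact and connected, and it has interior points. A point of $U$ has the same nearest points in $\widehat C$ as in $C$. Hence $\widehat C$ has positive reach. Its normal bundle is the union of those components $N_0$ of $N^\phi(C)$ for which $F_r(N_0)\subseteq U$, and the curvatures agree. So $\widehat C$ satisfies \eqref{eq:main} and \eqref{eq:signs}.

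Moving points outwards along the normal segments retracts $U$ onto $U\cap\{\dist_C\ge r\}$. The latter set is therefore a connected manifold with boundary, and its interior $U\setminus C_r$ is connected and unbounded. Let $N_0$ be a component of $N^\phi(\widehat C)$. The normal $\nn(u)$ of the hypersurface $F_r(N_0)$ points into $U\setminus C_r$, so it is the exterior normal. By Lemma \ref{lem:convexpoints} and (P2), all $\kappa_i$ lie in $(0,\infty]$ on a subset of $N_0$ of positive measure. There $\HH_1\ge0$. By Theorem \ref{thm:dichotomy}, $\HH_1\ge0$ a.e.\ on $N_0$.

Thus $\Theta^\phi_{n-1}(\widehat C,\cdot)\ge0$, and Theorem \ref{thm:HS} applies to $\widehat C$. After a translation,
\[
\widehat C=\rho B^\phi,\qquad\text{where }\binom nk\rho^{-k}=\Lambda .
\]
In particular $\rho\W\subseteq C\subseteq\rho B^\phi$.

\emph{Step 2: the boundary of a cavity.} Suppose that $\R^{n+1}\setminus C$ has a bounded component $V$. Following a normal segment, we see that $V\setminus C_r$ is not empty; in particular $r<\rho$. Let $x_0$ be a point of its closure at maximal Euclidean distance from $0$. Then $x_0\in F_r(N_0)$ for some component $N_0$ of $N^\phi(C)$.

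The hypersurface $F_r(N_0)$ lies in the closure of $V\setminus C_r$, hence in the Euclidean ball of radius $|x_0|$ about $0$. At $x_0$ the normal $\nn(u)$ points into this ball. So the exterior normal of $F_r(N_0)$ is $-\nn(u)$. By Lemma \ref{lem:convexpoints} and (P2), all $\kappa_i$ are negative on a subset of $N_0$ of positive measure.

If $k\ge3$, this contradicts $\HH_3\ge0$. Hence $C=\widehat C$, and the proof is complete in this case.

\emph{Step 3: the case $k=2$.} By Theorem \ref{thm:dichotomy}, $\HH_1<0$ a.e.\ on $N_0$. Thus $w=-\kappa$ is bounded on $N_0$, with $\sigma_1(w)>0$ and $\sigma_2(w)=\binom n2\rho^{-2}$. Maclaurin's inequality gives $\sigma_1(w)\ge n/\rho$. On $N_0$ define
\[
d\mu=\phi(\nn(u))\,J\,d\Hs^n,\qquad p(a,u)=-\frac{a\bullet\nn(u)}{\phi(\nn(u))} .
\]
Notice that $p(a,u)\le\phi^\ast(a)\le\rho$.

For $0<t\le r$, let $G_t$ be the bounded domain enclosed by $F_t(N_0)$. These hypersurfaces are pairwise disjoint and have exterior normal $-\nn(u)$, and $G_t$ shrinks as $t$ increases. The divergence theorem, (P3) and \eqref{eq:steiner} give
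\[
(n+1)\Leb(G_t)=\int(p-t)\prod_{i=1}^n(1-tw_i)\,d\mu,\qquad
\frac d{dt}\Leb(G_t)=-\int\prod_{i=1}^n(1-tw_i)\,d\mu .
\]
Comparing the coefficients of $t^2$ in $\Leb(G_t)$, we obtain the Minkowski formula for $N_0$. It yields
\[
\int p\,\sigma_2(w)\,d\mu=\frac{n-1}2\int\sigma_1(w)\,d\mu\ge\int\rho\,\sigma_2(w)\,d\mu .
\]
Hence $p=\rho$ a.e.\ on $N_0$, and by continuity everywhere on $N_0$. This means that $a$ maximizes $x\mapsto-x\bullet\nn(u)$ on $\rho B^\phi$; that is, $a=-\rho u$.

So the compact hypersurface $F_r(N_0)$ is contained in $(\rho-r)\W$, and therefore equals it. Since $\dist_C=r$ on this hypersurface, $C$ does not meet the shell $\{\rho-r\le\phi^\ast<\rho\}$. As $C$ is connected and contains $\rho\W$, we get $C=\rho\W$. This is impossible, because $C$ has interior points. Hence $C=\widehat C$.
\end{proof}

\section{Soap bubbles that are not balls}\label{sec:examples}

In this section $\phi$ is the Euclidean norm and is omitted from the notation. We abbreviate $\xi=\cos\theta$ and $\eta=\sin\theta$, and a prime on a function of $\theta$ denotes $d/d\theta$.

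Let $D\subseteq(0,\infty)\times\R^m$ be a convex body with $\mathcal C^1$-boundary, and put $d=n-m$. Consider the set
\begin{equation}\label{eq:revolution}
C=\{(z,y)\in\R^{d+1}\times\R^m:(|z|,y)\in D\},
\end{equation}
which is homeomorphic to $\Sph^d\times D$. If $z\ne0$, every point of $C$ nearest to $(z,y)$ lies in the half-space $(0,\infty)z\times\R^m$. It is therefore unique, because $D$ is convex. Since $C$ has positive distance from $\{z=0\}$, it has positive reach.

In our examples $\partial C$ is smooth outside finitely many orbits of a rotation group, each of dimension less than $n$. Every boundary point has exactly one unit normal. So the part of $N(C)$ over these orbits is a finite union of orbits of dimension less than $n$, and it is $\Hs^n$-null. By (P3), to prove \eqref{eq:main} it suffices to check that $\sigma_k$ of the principal curvatures equals $\binom nk$ on the smooth part of $\partial C$.

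\subsection{Odd order}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
We take $m=1$. For $c>0$, the function $f(x)=x^k-cx^{k-n}$ is an increasing diffeomorphism of $(0,\infty)$ onto $\R$. For $\theta\in\R$ define
\[
x(\theta)=f^{-1}(\xi^k),\qquad R(\theta)=\frac{k\,\xi^{k-1}}{f'(x(\theta))},\qquad y(\theta)=\int_0^\theta R\,\xi\,d\theta .
\]
Then $(x',y')=R\,(-\eta,\xi)$. Since $k$ is odd, $R>0$ except where $\xi=0$. The curve $(x,y)$ is $2\pi$-periodic if $y(\pi)=0$. Writing $x_\pm=f^{-1}(\pm\xi^k)$, we have
\begin{equation}\label{eq:period}
y(\pi)=\int_0^{\pi/2}\Big(\frac{k\xi^k}{f'(x_+)}-\frac{k\xi^k}{f'(x_-)}\Big)\,d\theta ,
\end{equation}
and this is a continuous function of $c$.

Let $c\to\infty$. We have $f(c^{1/n}t)=c^{k/n}F(t)$, where $F(t)=t^k-t^{k-n}$. Hence $c^{-1/n}x_\pm\to1$ uniformly in $\theta$. Moreover $F''(1)=n(2k-1-n)>0$. For large $c$ we get $f'(x_+)>f'(x_-)$ on $[0,\pi/2)$, and so $y(\pi)<0$.

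Let $c\to0$. On $[0,\pi/2)$ the first term in \eqref{eq:period} tends to $\xi$. By Fatou's lemma, its integral has lower limit at least $1$. For the second term, note that $cx_-^{k-n}\ge\xi^k$ and $x_-\le c^{1/n}$. Thus $f'(x_-)\ge(n-k)\xi^kc^{-1/n}$, and this term tends to $0$ uniformly. So $y(\pi)>0$ for small $c$.

We choose $c$ with $y(\pi)=0$. The curve then bounds a convex body $D\subseteq(0,\infty)\times\R$, with $\mathcal C^1$-boundary and exterior normal $(\xi,\eta)$. Where $\xi\ne0$, the boundary of the set \eqref{eq:revolution} is smooth. Its principal curvatures are $1/R$ and, with multiplicity $n-1$, $\alpha=\xi/x$. By construction,
\[
\alpha^k=1-cx^{-n},\qquad\frac{\alpha^{k-1}}R=1+\frac{n-k}k\,cx^{-n}.
\]
Therefore
\[
\sigma_k=\binom{n-1}k\alpha^k+\binom{n-1}{k-1}\frac{\alpha^{k-1}}R=\binom nk .
\]
Finally, $R$ is comparable to $\xi^{k-1}$. So $\theta$ is a $1/k$-H\"older function of arc length, and $\partial C$ is of class $\mathcal C^{1,1/k}$.
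\end{proof}

\subsection{Even order}

Now let $n=k+1$ and $m=2$. Then $d=k-1$ is odd, $d\ge5$ and $n=d+2$. We obtain $D$ by rotating a convex arc about the $x$-axis. The arc has an outer half and an inner half, each parametrized by $\theta\in[0,\pi/2]$. They solve the case $\tau=1$ of the system
\begin{equation}\label{eq:system}
\begin{gathered}
x'=-\tau R\eta,\qquad y'=R\xi,\qquad y=Q\eta,\qquad\alpha=\xi/x,\qquad x(0)=p\ne0,\\
nQR=d\,\alpha^{d-1}+\tau\alpha^d(Q+R).
\end{gathered}
\end{equation}
The outer half has $p>0$ and the inner half has $p<0$. In both cases the profile curve is $(|x|,y)$, with exterior normal $(\xi\operatorname{sign}p,\,\eta)$. The principal curvatures of the resulting hypersurface are $1/R$, $1/Q$ and, with multiplicity $d$, $\alpha$. For $\tau=1$, the last equation in \eqref{eq:system} says exactly that $\sigma_{n-1}=n$.

\paragraph{Local solvability.} On the domain $\{x\ne0,\ Q>0,\ nQ>\tau\alpha^d\}$ we can write
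\[
R=\Phi(\alpha,Q)=\frac{\alpha^{d-1}(d+\tau\alpha Q)}{nQ-\tau\alpha^d},\qquad
\partial_Q\Phi=-\frac{\tau^2\alpha^{2d}+nd\,\alpha^{d-1}}{(nQ-\tau\alpha^d)^2}.
\]
Let $Q_0$ be the positive root of $nQ^2=d\alpha^{d-1}+2\tau\alpha^dQ$ for $\alpha=1/p$. The point $(\alpha,Q)=(1/p,Q_0)$ lies in the domain, and there $\Phi=Q_0$ and $\partial_Q\Phi=-1$. Since
\begin{equation}\label{eq:yeta}
(y\eta)'=(Q+R)\,\xi\eta ,
\end{equation}
the solutions that are continuous at $0$, with $Q(0)=Q_0$, are the fixed points of
\[
(x,Q)\longmapsto\Big(p-\tau\int_0^\theta\Phi\,\eta,\ \ \eta^{-2}\int_0^\theta(Q+\Phi)\,\xi\eta\Big).
\]
Notice that $\partial_Q(Q+\Phi)$ vanishes at the initial point. Use the norm $K\|x\|_\infty+\|Q\|_\infty$ with $K$ large. For small $\theta_0$, the map is then a contraction of a small ball about $(p,Q_0)$ in $\mathcal C^0([0,\theta_0])^2$, locally uniformly in $(p,\tau)$. For $\theta>0$ the system is regular. Hence there is a unique maximal solution. On compact subintervals of its interval of existence, it depends continuously on $(p,\tau)$ in the uniform norm.

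\begin{Lemma}\label{lem:shooting}
Suppose $\tau=1$, and $p>1$ or $p<0$. Then the solution exists on $[0,\pi/2]$, and $R>0$ on $[0,\pi/2)$. The continuous functions $X(p)=|x(\pi/2)|$ and $Y(p)=y(\pi/2)>0$ have the following properties.
\begin{enumerate}[(i)]
\item $p-1\le X(p)\le p$ for $p>1$. As $p\downarrow1$, we have $X(p)\to0$ and $\liminf Y(p)\ge1$.
\item $X(p)\ge|p|$ for $p<0$. As $p\uparrow0$, $X(p)$ stays bounded and $Y(p)\to0$.
\item The number $\frac n2\,Y(p)^2X(p)^{d-1}-\frac d{d+1}$ is negative for all large positive $p$, and positive for all large negative $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{The outer half.} Let $p>1$. Then $\alpha\ge0$, $R(0)=Q_0<1$, and $R>0$ for $\theta<\pi/2$. We compute
\[
\alpha'=-\frac\eta x(1-R\alpha),\qquad Q'=(R-Q)\cot\theta,\qquad(R-Q)'=\alpha'\,\partial_\alpha\Phi+(\partial_Q\Phi-1)(R-Q)\cot\theta .
\]
Here $\partial_\alpha\Phi\ge0$ and $\partial_Q\Phi\le0$. As long as $R\alpha<1$, the function $\alpha$ decreases, and $R-Q$ decreases wherever it is positive. Hence $R\le Q\le Q_0$ and $R\alpha\le Q_0/p<1$. These inequalities therefore persist.

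It follows that $p-1\le x\le p$. From $R\le1$ we get $nQ-\alpha^d\ge d\alpha^{d-1}$. Also $Q\ge y$, and $y$ is increasing. So the solution stays in a compact part of the domain, and it reaches $\pi/2$.

For $p=1$ the solution on $[0,\pi/2)$ is $(x,y)=(\xi,\eta)$. Continuous dependence and the monotonicity of $x$ and $y$ now give (i).

\emph{The inner half.} Let $p<0$ and $s=|x|$. Then $\alpha\le0$, and for $\theta<\pi/2$ the function $R$ has the sign of
\[
d+\alpha Q=d-\frac ys\cot\theta .
\]
This quantity is positive at $\theta=0$. At a first zero we would have $s'=y'=0$, so its derivative would be positive, which is impossible. Hence $R>0$, and $s$ and $y$ increase. Since $R\le d\,|p|^{1-d}/(ny)$, the solution reaches $\pi/2$, and $X(p)\geq|p|$.

The last equation in \eqref{eq:system} now reads
\begin{equation}\label{eq:inner}
d\,\xi^{d-1}s=\xi^d(Q+R)+ns^dQR .
\end{equation}
It implies $(\xi^ds)'=-y(\xi^d+ns^dR)$. Therefore
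\begin{equation}\label{eq:innerbounds}
\xi(Q+R)\le d\,s,\qquad\xi^ds\le|p|,\qquad n\int_0^{\pi/2}s^dyR\,d\theta\le|p| .
\end{equation}
Fix $s_0>0$. While $s\le s_0$ we have $y'\le d\,s_0$. Afterwards, since $y'\le R$, the function $y^2$ increases by at most $2|p|/(ns_0^d)$. So
\[
Y(p)^2\le(2d\,s_0)^2+\frac{2|p|}{ns_0^d}.
\]
As $s_0$ is arbitrary, $Y(p)\to0$ as $p\uparrow0$.

Next let $|p|\le1$, and let $c$ denote constants depending only on $d$. On $[0,\pi/4]$, \eqref{eq:innerbounds} gives $|p|\le s\le c|p|$ and $R\le c|p|$. Then \eqref{eq:inner} gives $Q+R\ge|p|/c$ on this interval. By \eqref{eq:yeta}, $y\ge|p|/c$ on $[\pi/4,\pi/2]$. Since $s'\le R$, the last inequality in \eqref{eq:innerbounds} yields $\int_{\pi/4}^{\pi/2}s^ds'\,d\theta\le c$. Hence $X(p)\le c$, and (ii) is proved.

\emph{Large $|p|$.} Put $\ell=|p|^{-(d-1)/2}$. Dividing $x$ by $p$, and $y,Q,R$ by $\ell$, we obtain the solution of \eqref{eq:system} with $x(0)=1$ and $\tau=\ell/p$. The product $Y^2X^{d-1}$ is unchanged. From now on the letters refer to this rescaled solution.

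As $\tau\to0$, it converges uniformly on $[0,\pi/2]$ to the solution for $\tau=0$, which is given by
\[
x_\ast=1,\qquad nQ_\ast R_\ast=d\,\xi^{d-1},\qquad y_\ast^2=\frac{2d}{n(d+1)}\,(1-\xi^{d+1}).
\]
We integrate the identity $nyy'=nQR\,\xi\eta$, using \eqref{eq:system} and \eqref{eq:yeta}:
\[
\frac n2Y^2X^{d-1}=d\int_0^{\pi/2}\xi^d\eta\,\Big(\frac Xx\Big)^{d-1}d\theta+\tau\int_0^{\pi/2}\xi^d\,\frac{X^{d-1}}{x^d}\,(y\eta)'\,d\theta .
\]
Moreover $x/X=1+\tau v+o(\tau)$ uniformly, where $v(\theta)=\int_\theta^{\pi/2}R_\ast\eta$. Put $I=\int_0^{\pi/2}\xi^{d-1}\eta^2y_\ast>0$. Integration by parts gives
\[
\int_0^{\pi/2}\xi^d(y_\ast\eta)'=d\,I,\qquad
\int_0^{\pi/2}\xi^d\eta\,v=\int_0^{\pi/2}\frac{1-\xi^{d+1}}{d+1}\,R_\ast\eta=\frac n{2d}\int_0^{\pi/2}y_\ast Q_\ast R_\ast\eta^2=\frac I2 .
\]
Consequently
\begin{equation}\label{eq:expansion}
\frac n2Y^2X^{d-1}=\frac d{d+1}-\frac{d(d-3)}2\,I\,\tau+o(\tau).
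\end{equation}
Since $d>3$ and $\tau$ has the sign of $p$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
For $p>1$ and $q<0$, put
\[
\Delta_1=X(p)-X(q),\qquad\Delta_2=Y(p)-Y(q).
\]
We look for a common zero of these two functions. If $\Delta_1=0$, then $|q|\le p\le X(q)+1$ by Lemma \ref{lem:shooting}.

By (iii), there is $q_0<0$ such that $\Delta_2(p,q_0)<0$ whenever $\Delta_1(p,q_0)=0$. By (i), $Y$ has a positive lower bound on each bounded interval $(1,M]$. So by (ii) there is $q_1\in(q_0,0)$ such that $\Delta_2(p,q_1)>0$ whenever $\Delta_1(p,q_1)=0$. By (i) again, there are $1<p_0<p_1$ with $\Delta_1(p_0,q)<0<\Delta_1(p_1,q)$ for all $q\in[q_0,q_1]$.

Let $\omega$ be the affine function with $\omega(q_0)=-1$ and $\omega(q_1)=1$. By compactness, for large $K$ the function $\Delta_2+K\omega(q)|\Delta_1|$ is negative on $[p_0,p_1]\times\{q_0\}$ and positive on $[p_0,p_1]\times\{q_1\}$. By the Poincar\'e--Miranda theorem, it has a common zero $(p,q)$ with $\Delta_1$. At this point $\Delta_1=\Delta_2=0$.

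The two corresponding profile curves meet at $\theta=\pi/2$, with the common normal $(0,1)$. Together they form a convex $\mathcal C^1$-arc in $\{x>0\}$, which meets the $x$-axis orthogonally at both ends. Rotating this arc about the axis, we obtain the boundary of a convex body $D\subseteq(0,\infty)\times\R^2$.

The set \eqref{eq:revolution} has smooth boundary with $\sigma_{n-1}=n$, except on the three orbits where $\theta\in\{0,\pi/2\}$. On each half, $Q$ is bounded away from zero and $R$ is comparable to $\xi^{d-1}$. Hence $\partial C$ is of class $\mathcal C^{1,1/d}$, and in particular of class $\mathcal C^{1,1/k}$.
\end{proof}

\begin{Remark}
For $k=4$ we have $d=3$, and the linear term in \eqref{eq:expansion} vanishes. This is why our construction misses that case.
\end{Remark}

\begin{Remark}\label{rem:crescent}
Suppose that \eqref{eq:main} is weakened to $\mathcal C_{n-k}(C,\cdot)=\lambda\,\mathcal C_n(C,\cdot)$. Then the unconditional statement fails for every even $k\le n$, including $k=2$ and $k=4$. Indeed, let $e$ be a unit vector and $0<h<1$, and consider the crescent
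\[
C=\{x:|x|\le1,\ |x-2he|\ge1\}.
\]
It has positive reach, because the two spheres meet transversally. On its two faces the principal curvatures are all $1$ or all $-1$, so $\sigma_k=\binom nk$.

The edge consists of the points $\sqrt{1-h^2}\,\omega+he$, with $\omega\in\Sph^n\cap e^\perp$. At such a point the normals are $\omega\cos\theta+e\sin\theta$, for $|\theta-\pi/2|\le\arccos h$. One curvature is infinite, and the others equal $\cos\theta/\sqrt{1-h^2}$. So the restriction of $\mathcal C_{n-k}(C,\cdot)$ to the edge is a multiple of $\int\cos^{k-1}\theta\,d\theta$ over this interval. This integral vanishes, because $k$ is even.
\end{Remark}

\begin{thebibliography}{ALWX21}

\bibitem[Ale62]{Ale62} A.~D. Alexandrov. A characteristic property of spheres. {\em Ann. Mat. Pura Appl. (4)}, 58:303--315, 1962.

\bibitem[ALWX21]{ALWX21} B.~Andrews, Y.~Lei, Y.~Wei, and C.~Xiong. Anisotropic curvature measures and volume preserving flows. arXiv:2108.02049, 2021.

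\bibitem[Cor61]{Cor61} H.~O. Cordes. Zero order a priori estimates for solutions of elliptic differential equations. In {\em Proc. Sympos. Pure Math.}, volume~IV, pages 157--166. Amer. Math. Soc., 1961.

\bibitem[DRKS20]{DRKS20} A.~De~Rosa, S.~Kolasi\'nski, and M.~Santilli. Uniqueness of critical points of the anisotropic isoperimetric problem for finite perimeter sets. {\em Arch. Ration. Mech. Anal.}, 238(3):1157--1198, 2020.

\bibitem[Fed59]{Fed59} H.~Federer. Curvature measures. {\em Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem[FZ03]{FZ03} D.~Faraco and X.~Zhong. Quasiconvex functions and Hessian equations. {\em Arch. Ration. Mech. Anal.}, 168:245--252, 2003.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[GuT25]{GuT25} A.~Guerra and R.~Tione. Constancy of the index for gradient mappings. arXiv:2506.03906, 2025.

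\bibitem[HS22]{HS22} D.~Hug and M.~Santilli. Curvature measures and soap bubbles beyond convexity. {\em Adv. Math.}, 411:108802, 2022.

\bibitem[Hug99]{Hug99} D.~Hug. {\em Measures, curvatures and currents in convex geometry}. Habilitationsschrift, Universit\"at Freiburg, 1999.

\bibitem[Koh98]{Koh98} P.~Kohlmann. Characterizations via linear combinations of curvature measures. {\em Arch. Math. (Basel)}, 70(3):250--256, 1998.

\bibitem[NPR23]{NPR23} B.~Nelli, G.~Pipoli, and G.~Russo. On constant higher order mean curvature hypersurfaces in $\mathbb H^n\times\mathbb R$. arXiv:2304.00349, 2023.

\bibitem[Pal99]{Pal99} O.~Palmas. Complete rotation hypersurfaces with $H_k$ constant in space forms. {\em Bol. Soc. Brasil. Mat.}, 30:139--161, 1999.

\bibitem[Ros87]{Ros87} A.~Ros. Compact hypersurfaces with constant higher order mean curvatures. {\em Rev. Mat. Iberoamericana}, 3:447--453, 1987.

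\bibitem[Ros88]{Ros88} A.~Ros. Compact hypersurfaces with constant scalar curvature and a congruence theorem. {\em J. Differential Geom.}, 27(2):215--223, 1988. With an appendix by N.~J. Korevaar.

\bibitem[San21]{San21} M.~Santilli. Anisotropic curvature measures and uniqueness of convex bodies. arXiv:2108.01476, 2021.

\bibitem[San24]{San24} M.~Santilli. Finite total curvature and soap bubbles with almost constant higher-order mean curvature. {\em Int. Math. Res. Not. IMRN}, 2024. arXiv:2308.11253.

\bibitem[Sch79]{Sch79} R.~Schneider. Bestimmung konvexer K\"orper durch Kr\"ummungsmasse. {\em Comment. Math. Helv.}, 54(1):42--60, 1979.

\bibitem[SV24]{SV24} M.~Santilli and P.~Valentini. Alexandrov sphere theorems for $W^{2,n}$-hypersurfaces. arXiv:2409.01061, 2024.

\bibitem[\v Sve91]{Sve91} V.~\v Sver\'ak. On regularity for the Monge--Amp\`ere equation without convexity assumptions. Unpublished manuscript, 1991.

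\end{thebibliography}
\end{document}
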